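# On the distance to bundles of matrix pencils

Claude

*Autonomous unpublished manuscript*

**Abstract.** The closure of a bundle of matrix pencils is described by rank inequalities for certain block bidiagonal matrices. For inexact data, one only knows that some singular values of these matrices are small. We prove that this forces the pencil to be close to the bundle, for every Kronecker structure, regular or singular. If the relevant singular values of a normalized pencil are at most $\varepsilon$, its distance to the bundle is at most $C\varepsilon^{1/\ell}$. Here $\ell$ is linear in the minimal indices and in the sizes of the largest Jordan blocks of the multiple eigenvalues. The constant depends only on these data, and not on the size of the pencil or on gaps between eigenvalues or singular values. The exponent is optimal up to an absolute factor. For matrices under similarity we obtain the optimal exponent. In particular, every Hilbert space operator $T$ is within $320k^6\|T^k\|^{1/k}$ of an operator whose $k$th power vanishes.

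**Keywords.** Matrix pencil, Kronecker canonical form, Jordan canonical form, orbit, bundle, numerical rank, error bound, nilpotent operator.

**AMS Subject Classification.** 15A22, 15A21, 15A18, 47A58, 65F15.

## 1. Introduction

The geometric approach to the perturbation of canonical forms [2, 11, 12] divides the set of $m\times n$ matrix pencils into *orbits*, on which the Kronecker canonical form (KCF) is constant, and *bundles*, on which only the values of the distinct eigenvalues vary. Orbit closures were determined by Pokrzywa [21] and Bongartz [5]. De Terán and Dopico [8] characterized bundle closures in terms of coalescence of eigenvalues. In both cases, membership can be expressed through the ranks of block bidiagonal matrices built from the pencil.

These theorems concern arbitrarily small perturbations. A computation, however, has a positive tolerance. What matters is then whether a pencil is *near* a bundle, and ranks have to be replaced by numerical ranks. Something is necessarily lost in this replacement. For instance, the $a\times(a+1)$ pencil

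$$
L_t(\lambda)=\begin{bmatrix}\lambda&t&&\\&\ddots&\ddots&\\&&\lambda&t\end{bmatrix}\tag{1}
$$

has a polynomial null vector of degree less than $a$ up to an error $t^a$. Its distance to the pencils with such an exact null vector is of order $t$ (see Remark 13).

Lower bounds for distances between Kronecker structures are given in [11, 13], and the role of block Toeplitz matrices is developed in [4]. Upper bounds or singular value formulas are known for particular problems, such as loss of controllability [3], singularity of a square pencil [6] and prescribed eigenvalues [17]. A recent survey is [20]. For a general structure, upper bounds are obtained a posteriori, from the staircase algorithm [23] or from local optimization [13, 25]. The staircase algorithm may miss a structure that is extremely close to its input [14]. For each fixed size, the Łojasiewicz inequality gives some Hölder bound, but general estimates for its exponent deteriorate exponentially with the number of entries.

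A special case has a separate history in operator theory. A contraction with small $k$th power is close to an operator whose $k$th power vanishes; see [7], [15, Ch. 2] and the related estimates in [1]. The quantitative version of this fact known to us has an exponent that decays exponentially with $k$.

This leaves two questions.

- **Q1.** Each numerical rank decision can be made exact by an unstructured perturbation of the corresponding block matrix. Can all of them be made exact by one small perturbation of the pencil?
- **Q2.** How far from a bundle can a pencil be, if it satisfies the rank conditions of the bundle up to an error $\varepsilon$?

Theorem 10 answers Q1 affirmatively, provided that nearby eigenvalues are allowed to coalesce. Theorem 12 answers Q2, up to an absolute factor in the exponent. For matrices, Theorem 15 gives the optimal exponent. All three results are independent of the dimension. To our knowledge, no such bounds were previously available for general Jordan or Kronecker structures.

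Besides the closure theorems, the proofs use two classical ideas: Rota's renorming of an operator [22], and the deadbeat feedback of control theory.

Section 2 contains the notation and some auxiliary results. Section 3 deals with Q1. Section 4 deals with Q2, first for pencils, then for matrices (Section 4.1) and matrix polynomials (Section 4.2). Section 5 lists what remains open.

## 2. Basic definitions and notation

All matrices are complex, and $\|\cdot\|$ is the spectral norm. For a pencil $L(\lambda)=\lambda B+A$ we put $\|L\|=\|[A\ \ B]\|$, and distances refer to this norm. Pencils with no rows or no columns are allowed.

The singular values of a matrix $T$ are $\sigma_1(T)\ge\sigma_2(T)\ge\cdots$, continued by zeros. We write $\operatorname{rank}_\varepsilon T$ for the number of them that exceed $\varepsilon$, and $\nu(T)$ for the dimension of the right null space. The number of columns of $T$ minus $\operatorname{rank}_\varepsilon T$ is the largest dimension of a subspace $V$ with $\|T|_V\|\le\varepsilon$. The orthogonal projection onto $V$ is $\Pi_V$.

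### 2.1. The KCF, orbits and bundles

For an $m\times n$ pencil $L$, $\operatorname{rank}L$ is the normal rank, and $r_0(L)=n-\operatorname{rank}L$ is the number of right minimal indices. The normal rank equals the sum of all minimal indices plus the size of the regular part of the KCF.

For $\mu\in\overline{\mathbb C}=\mathbb C\cup\{\infty\}$, the Weyr characteristic $W(\mu,L)$ is the list whose $l$th entry $W_l(\mu,L)$ counts the Jordan blocks at $\mu$ of size at least $l$. An eigenvalue is *multiple* if the entries of this list add up to at least $2$. We write $w\prec w'$ if each partial sum of $w$ is at most the corresponding partial sum of $w'$. The union of several lists is formed by sorting all their entries in non-increasing order.

The orbit $\mathcal O(K)$ consists of the pencils strictly equivalent to $K$. The bundle $\mathcal B(K)$ consists of the pencils with the KCF of $K$, up to an injective change of the eigenvalues. Both closures, $\overline{\mathcal O}(K)$ and $\overline{\mathcal B}(K)$, contain the zero pencil. Following [8], for a map $\psi:\overline{\mathbb C}\to\overline{\mathbb C}$ we denote by $\psi_c(K)$ a pencil with the minimal indices of $K$ and with

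$$W(\mu,\psi_c(K))=\bigcup_{\psi(\lambda)=\mu}W(\lambda,K).$$

### 2.2. Rank tests and the residual

We use three kinds of block matrices, which we call *tests*:

$$
\mathcal F_d(L)=\begin{bmatrix}A&B&&\\&\ddots&\ddots&\\&&A&B\end{bmatrix},\qquad
\mathcal S_d(L)=\mathcal F_d(L^\top)^\top,\qquad
\mathcal P(L;z_1,\dots,z_j)=I_j\otimes A+J(z)\otimes B .
$$

Here $\mathcal F_d$ has $d$ block rows, and $J(z)$ is upper bidiagonal, with the *nodes* $z_1,\dots,z_j$ on the diagonal and ones above it.

The matrix $\mathcal S_d(L)$ represents multiplication by $L(\lambda)$ on vector polynomials of degree less than $d$. Thus, if $\kappa_i$ are the right minimal indices,

$$\nu(\mathcal S_d(L))=\sum_i\max\{d-\kappa_i,0\}.\tag{2}$$

If $\mu$ occurs $d_\mu$ times among the nodes, then [8, Lemmas 4 and 5] give

$$\nu(\mathcal P(L;z_1,\dots,z_j))=j\,r_0(L)+\sum_\mu\sum_{l\le d_\mu}W_l(\mu,L).\tag{3}$$

Every test $T$ whose nodes, if any, have modulus at most $R$ satisfies

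$$\|T(L)-T(M)\|\le(R+2)\|L-M\|.\tag{4}$$

The next theorem collects the known closure results. In part (a), the usual majorizations for the minimal indices have been rewritten by means of (2).

**Theorem 1** ([5, 21], [8, Theorems 7 and 9]). *Let $K$ and $M$ be pencils of the same size, and let $h=\operatorname{rank}K-\operatorname{rank}M$.*

*(a) $M\in\overline{\mathcal O}(K)$ if and only if, for all $d\ge1$ and $\mu\in\overline{\mathbb C}$,*

$$\operatorname{rank}\mathcal S_d(M)\le\operatorname{rank}\mathcal S_d(K),\qquad \operatorname{rank}\mathcal F_d(M)\le\operatorname{rank}\mathcal F_d(K),\qquad W(\mu,K)\prec W(\mu,M)+(h,h,\dots).$$

*(b) $\overline{\mathcal B}(K)=\bigcup_\psi\overline{\mathcal O}(\psi_c(K))$.*

For matrices under similarity, (a) holds with only the last condition and $h=0$; see [12].

To treat the infinite eigenvalue we use the rotated pencils

$$L^\theta=\lambda(\cos\theta\,B+\sin\theta\,A)+(\cos\theta\,A-\sin\theta\,B).$$

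The map $L\mapsto L^\theta$ is an isometry. It preserves minimal indices and sizes of Jordan blocks, and hence every bundle [18]. It moves the eigenvalues by a rotation of the Riemann sphere that takes $\cot\theta$ to $\infty$.

**Definition 2** (Parameters and residual). Let $\lambda_1,\dots,\lambda_s$ be the multiple eigenvalues of $K$, and let $k_i$ be the size of the largest Jordan block at $\lambda_i$. The *parameters* of $K$ are

$$a=1+\text{sum of the right minimal indices},\qquad b=1+\text{sum of the left minimal indices},\qquad k=\sum_ik_i.$$

A word $\omega=(i_1,\dots,i_j)$ is *admissible* if each letter $i$ occurs $d_i\le k_i$ times. For such a word, put

$$e(\omega)=j\operatorname{rank}K-\sum_i\sum_{l\le d_i}W_l(\lambda_i,K).$$

Given a pencil $L$ of the size of $K$, consider the largest of the numbers

$$
\begin{aligned}
&\sigma_{\operatorname{rank}\mathcal S_d(K)+1}\big(\mathcal S_d(L^\theta)\big),&&1\le d\le a,\\
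&\sigma_{\operatorname{rank}\mathcal F_d(K)+1}\big(\mathcal F_d(L^\theta)\big),&&1\le d\le b,\\
&\sigma_{e(\omega)+1}\big(\mathcal P(L^\theta;\mu_{i_1},\dots,\mu_{i_j})\big),&&\omega\text{ admissible}.
\end{aligned}
$$

The *residual* $\operatorname{res}_K(L)$ is its minimum over $\theta\in[0,\pi]$ and $|\mu_1|,\dots,|\mu_s|\le k$. The $\mu_i$ need not be distinct.

### 2.3. Some basic results

The first lemma explains why finitely many tests suffice, and why simple eigenvalues can be ignored.

**Lemma 3.** *Let $K$ have parameters $a,b,k$. Suppose that $M$ satisfies the inequalities of Theorem 1(a) for $\mathcal S_1,\dots,\mathcal S_a$ and $\mathcal F_1,\dots,\mathcal F_b$.*

*(a) These inequalities hold for all $d$, and $h\ge0$.*

*(b) Let $\psi$ be defined on the multiple eigenvalues of $K$, and put $w(\mu)=\bigcup_{\psi(\lambda_i)=\mu}W(\lambda_i,K)$. If $w(\mu)\prec W(\mu,M)+(h,h,\dots)$ for all $\mu$, then $M\in\overline{\mathcal B}(K)$.*

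*Proof.* (a) By (2),

$$\nu(\mathcal S_a(M))\ge a\,r_0(K)-(a-1)>a\,(r_0(K)-1).$$

Hence $M$ has at least $r_0(K)$ right minimal indices smaller than $a$, and in particular $h\ge0$. From $d=a$ onwards, $\nu(\mathcal S_d(M))$ increases by at least $r_0(K)$ at each step, while $\nu(\mathcal S_d(K))$ increases by exactly $r_0(K)$. Transposition gives the claim for $\mathcal F_d$.

(b) By Theorem 1, it suffices to extend $\psi$ to the simple eigenvalues while preserving the majorizations. If $h\ge1$, send these eigenvalues to distinct unused points.

If $h=0$, then (2) for large $d$ shows that the sums of the right and left minimal indices of $M$ do not exceed those of $K$. So the regular part of $M$ is at least as large as that of $K$. Assign the simple eigenvalues one at a time, updating the lists $w(\mu)$. While one is unassigned, there is a $\mu$ for which $w(\mu)$ has smaller sum than $W(\mu,M)$.

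Let $w(\mu)$ have $t$ nonzero entries. The first $t+1$ entries of $W(\mu,M)$ have larger sum than $w(\mu)$. This follows from the majorization if $W_{t+1}(\mu,M)\ge1$, and from the choice of $\mu$ otherwise. We can therefore append a $1$ to $w(\mu)$, that is, send the next simple eigenvalue to $\mu$. ∎

The next two lemmas hold in any Hilbert space. For $G\ge0$, let $\Pi(G)$ be the spectral projection of $G$ for $[1,\infty)$.

**Lemma 4.** *Let $G,G'\ge0$.*

*(a) $\|T\,\Pi(G)\|^2\le\|TGT^*\|$ for every $T$.*

*(b) If $G\ge\Pi_V$, then $\operatorname{rank}\Pi(G)\ge\dim V$.*

*(c) If $fGf^*\le\alpha^2G'+\beta^2I$, then $\|(I-\Pi(G'))\,f\,\Pi(G)\|^2\le\alpha^2+\beta^2$.*

*Proof.* Part (a) follows from $\Pi(G)\le G$, and (b) from the minimax principle. For (c), apply (a) with $T=(I-\Pi(G'))f$, and use that $G'$ has norm at most $1$ on the range of $I-\Pi(G')$. ∎

**Lemma 5.** *Let $\|x\|\le1$ and $p\delta<1$. Let $\Pi_0=0,\Pi_1,\dots,\Pi_p$ be orthogonal projections such that*

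$$\|(I-\Pi_j)\Pi_{j-1}\|\le\delta,\qquad\|(I-\Pi_{j-1})\,x\,\Pi_j\|\le\delta\qquad(1\le j\le p).$$

*Then there are subspaces $0=N_0\subseteq\dots\subseteq N_p=\operatorname{ran}\Pi_p$ with $\dim N_j=\operatorname{rank}\Pi_j$, and an operator $y$ on $N_p$, such that $yN_j\subseteq N_{j-1}$ and $\|x|_{N_p}-y\|\le2p^2\delta$.*

*Proof.* We construct projections $\Pi'_j$, with ranges $N_j$, such that $\|\Pi_j'-\Pi_j\|\le(p-j)\delta$. Start with $\Pi'_p=\Pi_p$.

Given $\Pi'_{j+1}$, we have $\gamma:=\|(I-\Pi'_{j+1})\Pi_j\|\le(p-j)\delta<1$. Thus $N_j=\Pi'_{j+1}\operatorname{ran}\Pi_j$ is closed. The projection $\Pi'_j$ agrees with $\Pi'_{j+1}$ on $\operatorname{ran}\Pi_j$ and maps it bijectively onto $N_j$. Therefore $\|\Pi'_j-\Pi_j\|=\gamma$ [16, Theorem I.6.34].

It follows that $\|(I-\Pi'_{j-1})x\Pi'_j\|\le2p\delta$. The operator $y=\sum_j\Pi'_{j-1}\,x\,(\Pi'_j-\Pi'_{j-1})$ has the required properties. ∎

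## 3. Numerical rank decisions can be made exact simultaneously

This section is devoted to Theorem 10. We first treat each kind of test separately, and then show how to combine them.

Fix integers $a,b\ge1$ and $k\ge0$, and a bound $R$ for the nodes. All tests have at most $\max\{a,b,k\}+1$ block rows and columns. The constants in $O(\cdot)$ depend only on $a,b,k,R$ and on the constants in the hypotheses. They never depend on the size of the pencil. In the lemmas, $\delta>0$ is smaller than a constant of the same kind.

Put $Z=\mathbb C^n$. Let $u,w:Z^{d+1}\to Z^d$ delete the last and the first block coordinate, respectively, so that $uw=wu$.

**Lemma 6.** *Let $\|L\|=O(1)$. For $1\le d\le D$, let $V_d\subseteq Z^{d+1}$ satisfy $\|\mathcal F_d(L)|_{V_d}\|=O(\delta^d)$. Then there is a pencil $L'=\lambda B'+A'=L+O(\delta)$ with $\nu(\mathcal F_d(L'))\ge\dim V_d$ for all $d\le D$.*

*Suppose also that $y$ is an operator on $V_D$ with $\|y\|=O(1)$ and $w|_{V_D}=uy+O(\delta)$. Then $L'$ can be chosen together with a linear map $c:V_D\to Z$ such that $A'c+B'cy=0$ and $v\mapsto(cv,cyv,\dots,cy^Dv)$ is injective.*

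*Proof.* Define subspaces $C_d\subseteq Z^{d+1}$ by $C_D=V_D$, $C_0=Z$ and

$$C_{d-1}=\operatorname{ran}\Pi\Big(\Pi_{V_{d-1}}+\delta^{-2}\big(u\Pi_{C_d}u^*+w\Pi_{C_d}w^*\big)\Big)\qquad(d=D,\dots,2).$$

The matrices $\mathcal F_{d-1}(L)u$ and $\mathcal F_{d-1}(L)w$ are submatrices of $\mathcal F_d(L)$. By Lemma 4, $\dim C_d\ge\dim V_d$ and $\|\mathcal F_d(L)|_{C_d}\|=O(\delta^d)$. Moreover, $u$ and $w$ map $C_d$ into $C_{d-1}$ up to an error of norm at most $\delta$.

Next we construct maps $u_d,w_d:C_d\to C_{d-1}$, within $O(\delta)$ of the restrictions of $u,w$, such that

$$u_{d-1}w_d=w_{d-1}u_d.\tag{5}$$

Put $u_D=\Pi_{C_{D-1}}u$ and $w_D=\Pi_{C_{D-1}}w$. If $y$ is given, put instead $w_D=u_Dy$. Once $u_d,w_d$ are defined, with $d\ge2$, consider

$$\alpha=\begin{bmatrix}w_d\\u_d\end{bmatrix}:C_d\to C_{d-1}^2,\qquad\beta=\Pi_{C_{d-2}}\begin{bmatrix}u&-w\end{bmatrix}:C_{d-1}^2\to C_{d-2}.$$

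Since $\|uv\|^2+\|wv\|^2\ge\|v\|^2$, the map $\alpha$ is injective and $\|\alpha^\dagger\|\le2$. Since $uw=wu$, we have $\beta\alpha=O(\delta)$. Hence

$$\begin{bmatrix}u_{d-1}&-w_{d-1}\end{bmatrix}:=\beta-\beta\alpha\alpha^\dagger$$

is within $O(\delta)$ of $\beta$ and satisfies (5).

Define $\varphi_d:C_d\to Z^{d+1}$ as follows. Its $i$th coordinate, for $0\le i\le d$, is the composition of $i$ maps of type $w$ and $d-i$ maps of type $u$. By (5), their order is irrelevant. Then $\varphi_d$ is within $O(\delta)$ of the inclusion, so it is injective, and

$$u\varphi_d=\varphi_{d-1}u_d,\qquad w\varphi_d=\varphi_{d-1}w_d.$$

Thus every pair of consecutive coordinates of $\varphi_dv$ belongs to $\mathcal R=\varphi_1(C_1)$.

The matrix $[A\ \ B]$ has norm $O(\delta)$ on $\mathcal R$. Set $[A'\ \ B']=[A\ \ B](I-\Pi_{\mathcal R})$. Then $L'=L+O(\delta)$ and $\mathcal F_d(L')\varphi_d=0$, which proves the first claim.

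If $y$ is given, then $w\varphi_D=u\varphi_Dy$. Hence $\varphi_Dv=(cy^iv)_{i=0}^D$, where $c$ is the first coordinate of $\varphi_D$. This proves the second claim. ∎

The next lemma makes a cluster of approximate eigenvalues coalesce into an exact one.

**Lemma 7.** *Let $\|L\|=O(1)$, and let $z_1,\dots,z_p$ be nodes with $z_j-z_1=O(\delta^2)$. For $1\le j\le p$, let $V_j\subseteq Z^j$ satisfy*

$$\|\mathcal P(L;z_1,\dots,z_j)|_{V_j}\|=O(\delta^{3p-2}).$$

*Then there is $L'=L+O(\delta)$ such that $\nu(\mathcal P(L';z_1,\dots,z_1))\ge\dim V_j$ for all $j$, where $z_1$ is repeated $j$ times.*

*Proof.* After replacing $A$ by $A+z_1B$, we may assume $z_1=0$. Regard $Z^j$ as the first $j$ block coordinates of $Z^p$. Put $P=\mathcal P(L;z_1,\dots,z_p)$ and $x=J(z)\otimes I_n$. Then

$$Px=(J(z)\otimes I_m)P,\qquad(x-z_j)Z^j\subseteq Z^{j-1},\qquad\|P|_{V_j}\|=O(\delta^{3p-2}).$$

For $0\le l\le i\le p$ with $i\ge1$, let $M_{l,i}=(x-z_{l+1})\cdots(x-z_i)\Pi_{V_i}$. Thus $M_{i,i}=\Pi_{V_i}$ and $M_{0,i}=0$. For $0\le j\le p$, define

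$$G_j=\sum_{l=1}^j\sum_{i=l}^p\delta^{-2(i+j-2l)}M_{l,i}M_{l,i}^*.$$

Clearly $G_j\ge\Pi_{V_j}$ and $G_{j-1}\le\delta^2G_j$. Since $i+j-2l\le2p-2$, we also have $\|PG_pP^*\|=O(\delta^{2p})$.

Now use the identity

$$(x-z_j)M_{l,i}=M_{l-1,i}+(z_l-z_j)M_{l,i},$$

whose last term vanishes when $l=j$. Compared with the weight of $M_{l,i}M_{l,i}^*$ in $G_j$, the weights of $M_{l-1,i}M_{l-1,i}^*$ and $M_{l,i}M_{l,i}^*$ in $G_{j-1}$ are multiplied by $\delta^{-2}$ and $\delta^2$, respectively. As $|z_l-z_j|^2=O(\delta^4)$, we get

$$(x-z_j)G_j(x-z_j)^*\le O(\delta^2)\,G_{j-1}.$$

By Lemma 4, we can apply Lemma 5, with $O(\delta)$ in place of $\delta$, to the projections $\Pi(G_j)$ and the contraction $J(0)\otimes I_n=x+O(\delta^2)$. This gives an operator $y$ on $N=\operatorname{ran}\Pi(G_p)$ such that

$$y=x|_N+O(\delta),\qquad\dim\ker y^j\ge\dim V_j.$$

Moreover, $\|P|_N\|=O(\delta^p)$ by Lemma 4(a).

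Let $Ev=((x^iv)_1)_{i=0}^p\in Z^{p+1}$, where the subscript $1$ denotes the first block coordinate. Then $uE=I+O(\delta^2)$ and $wE=uEx$. The block coordinates of $\mathcal F_p(L)Ev$ are the vectors $(Px^iv)_1$, so $\mathcal F_p(L)$ has norm $O(\delta^p)$ on $EN$.

Apply Lemma 6 with $D=p$, with $EN$ as the top subspace and the other subspaces zero, and with the operator $\tilde y$ on $EN$ defined by $\tilde yE=Ey$. For the resulting $L'$ and $c$, the map

$$v\mapsto(cv,c\tilde yv,\dots,c\tilde y^{\,j-1}v)$$

sends $\ker\tilde y^{\,j}$ injectively into the null space of $\mathcal P(L';0,\dots,0)$. ∎

Applying these lemmas one after another would not work, since each perturbation could destroy the preceding rank conditions. We will instead split the pencil into blocks, using the following approximate orthogonality.

**Lemma 8.** *Let $T,T'$ be tests. Let $v$ be a column vector and $y$ a row vector with $\|T(L)v\|\le\varepsilon$ and $\|yT'(L)\|\le\varepsilon$. Then their block coordinates satisfy*

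$$y_iAv_j=O(\varepsilon\delta^{-g}),\qquad y_iBv_j=O(\varepsilon\delta^{-g})\tag{6}$$

*in the following cases:*

*(a) with $g=0$, if the types of $(T,T')$ are $(\mathcal S,\mathcal P)$, $(\mathcal S,\mathcal F)$ or $(\mathcal P,\mathcal F)$;*

*(b) with $g=4p-2$, if both tests are of type $\mathcal P$ with at most $p$ nodes, and every node $z_j$ of $T$ is at distance at least $\delta^2$ from every node $z'_i$ of $T'$.*

*Proof.* Extend the block coordinates by zeros, and put $\alpha_{ij}=y_iAv_j$ and $\beta_{ij}=y_iBv_j$. Here and in (6), $v$ and $y$ are normalized to have norm at most $1$. Up to errors $O(\varepsilon)$, the hypotheses give

$$
\begin{array}{lll}
T\text{ of type }\mathcal S:&-\alpha_{ij}=\beta_{i,j-1}&\text{for all }j,\\
T\text{ of type }\mathcal P:&-\alpha_{ij}=z_j\beta_{ij}+\beta_{i,j+1}&\text{for each node }z_j,\\
T'\text{ of type }\mathcal F:&-\alpha_{ij}=\beta_{i-1,j}&\text{for all }i,\\
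T'\text{ of type }\mathcal P:&-\alpha_{ij}=z'_i\beta_{ij}+\beta_{i-1,j}&\text{for each node }z'_i.
\end{array}
$$

It therefore suffices to bound the $\beta_{ij}$.

If $T$ is of type $\mathcal S$, then $\beta_{i,j-1}=z'_i\beta_{ij}+\beta_{i-1,j}+O(\varepsilon)$, with $z'_i=0$ when $T'$ is of type $\mathcal F$. Downward induction on $j$ gives the bound. For $(\mathcal P,\mathcal F)$, use $\beta_{i-1,j}=z_j\beta_{ij}+\beta_{i,j+1}+O(\varepsilon)$ and downward induction on $i$. In case (b),

$$(z_j-z_i')\beta_{ij}=\beta_{i-1,j}-\beta_{i,j+1}+O(\varepsilon),$$

and this recursion reaches every entry after at most $2p-1$ divisions. ∎

For a test $T=\mathcal P(\cdot\,;z_1,\dots,z_j)$, let $T^\circ=\mathcal P(\cdot\,;z_1,\dots,z_1)$ be the test with $j$ coalesced nodes. For the other tests, let $T^\circ=T$. We say that a family $\mathcal T$ of tests has *cost* $q$ if, for every pencil $L$ of any size with $\|L\|\le1$ and every $\varepsilon=O(\delta^q)$, there is $L'=L+O(\delta)$ with

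$$\operatorname{rank}T^\circ(L')\le\operatorname{rank}_\varepsilon T(L)\qquad\text{for all }T\in\mathcal T.\tag{7}$$

Note that (7) can be read as a lower bound for either the right or the left nullity of $T^\circ(L')$.

**Lemma 9.** *Let $\mathcal T$ and $\mathcal T'$ be families of $O(1)$ tests, with costs $q,q'\ge1$. Suppose that (6) holds with exponent $g$ for all $T\in\mathcal T$ and $T'\in\mathcal T'$. Then $\mathcal T\cup\mathcal T'$ has cost $q+q'+g+1$.*

*Proof.* Let $\varepsilon=O(\delta^{q+q'+g+1})$. For $T\in\mathcal T$, choose a subspace $V_T$ of largest dimension on which $T(L)$ has norm at most $\varepsilon$. For $T'\in\mathcal T'$, choose in the same way a space $Y_{T'}$ of row vectors.

Let $M$ be the block row formed by all the coordinate maps $V_T\to Z$, so that $\|M\|=O(1)$. Define

$$Z_1=\operatorname{ran}\Pi\big(\delta^{-2q}MM^*\big),\qquad X_1=\operatorname{ran}\Pi\big(\delta^{-2q-2}(AMM^*A^*+BMM^*B^*)\big).$$

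By Lemma 4(c), with respect to $\mathbb C^n=Z_1\oplus Z_1^\perp$ and $\mathbb C^m=X_1\oplus X_1^\perp$,

$$L=\begin{bmatrix}L_1&L_{12}\\O(\delta)&L_2\end{bmatrix}.$$

The same lemma gives $\|(I-\Pi_{Z_1})M\|\le\delta^q$. So projecting the coordinates of a unit vector of $V_T$ onto $Z_1$ changes it by $O(\delta^q)$. This yields a subspace of dimension $\dim V_T$ on which $T(L_1)$ has norm $O(\delta^q)$.

For a unit vector $y\in Y_{T'}$, Lemma 4(a) and (6) give

$$\|y_i\Pi_{X_1}\|\le\delta^{-q-1}\big(\|y_iAM\|^2+\|y_iBM\|^2\big)^{1/2}=O(\delta^{q'}).$$

So projecting the coordinates onto $X_1^\perp$ yields a space of row vectors of dimension $\dim Y_{T'}$ on which $T'(L_2)$ has norm $O(\delta^{q'})$.

Apply the cost hypotheses to $(L_1,\mathcal T)$ and $(L_2,\mathcal T')$, obtaining $L_1'$ and $L_2'$. Put

$$L'=\begin{bmatrix}L_1'&L_{12}\\0&L_2'\end{bmatrix}=L+O(\delta).$$

Right null vectors of $T^\circ(L_1')$ and left null vectors of $T'^\circ(L_2')$, extended by zeros, are null vectors of the corresponding tests of $L'$. This proves (7) for both families. ∎

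We can now answer Q1.

**Theorem 10** (Simultaneous exactness of rank decisions). *Let $\ell=a+b+7k+1$. There is a constant $C=C(a,b,k,R)$ with the following property.*

*Let $L$ be a pencil of any size with $\|L\|\le1$, and let $\delta>0$. Consider lists of nodes of modulus at most $R$, with total length at most $k$. Assume that nodes in the same list are at distance at most $k\delta^2$, and that nodes in different lists are at distance at least $\delta^2$. Then there is a pencil $L'$ with $\|L-L'\|\le C\delta$ such that*

$$
\begin{aligned}
\operatorname{rank}\mathcal S_d(L')&\le\operatorname{rank}_{\delta^\ell}\mathcal S_d(L)&&(d\le a),\\
\operatorname{rank}\mathcal F_d(L')&\le\operatorname{rank}_{\delta^\ell}\mathcal F_d(L)&&(d\le b),\\
\operatorname{rank}\mathcal P(L';z_1,\dots,z_1)&\le\operatorname{rank}_{\delta^\ell}\mathcal P(L;z_1,\dots,z_j)
\end{aligned}
$$

*for every initial segment $(z_1,\dots,z_j)$ of every list.*

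*Proof.* If $\delta$ is not small, take $L'=0$. Otherwise, arrange the tests into families in the following order:

1. The family $\mathcal S_1,\dots,\mathcal S_a$. It has cost $a$, by Lemma 6 applied to $L^\top$.
2. One family for each list, in non-increasing order of length. A list of length $p$ has cost $3p-2$, by Lemma 7.
3. The family $\mathcal F_1,\dots,\mathcal F_b$. It has cost $b$, by Lemma 6.

Starting from the end, use Lemmas 8 and 9 to join each family to the union of those after it. A list of length $p$ adds $(3p-2)+(4p-2)+1\le7p$ to the cost, and the first family adds $a+1$. The total cost is at most $\ell$. ∎

Coalescence cannot be avoided here. The scalar pencil $\lambda$ nearly vanishes at any two points close to $0$, but no nearby pencil vanishes at both.

One consequence is that all the orbits passing near a pencil, with eigenvalues in a given set, have a common degeneration nearby.

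**Corollary 11.** *Let $\Lambda\subset\mathbb C$ be finite, $N=\min\{m,n\}$ and $\ell=2N+7N|\Lambda|+3$. For every $m\times n$ pencil with $\|L\|\le1$ and every $\varepsilon>0$, there is $L'$ with $\|L-L'\|\le C(N,\Lambda)\,\varepsilon^{1/\ell}$ such that $L'\in\overline{\mathcal O}(M)$ for all pencils $M$ with spectrum in $\Lambda$ and $\|L-M\|\le\varepsilon$.*

*Proof.* Let $R$ bound the moduli of the points of $\Lambda$, and let $\delta^\ell=(R+2)\varepsilon$. If two points of $\Lambda$ are closer than $\delta^2$, take $L'=0$. Otherwise apply Theorem 10 with $a=b=N+1$ and one constant list of length $N$ for each point of $\Lambda$. By (4), $\operatorname{rank}T(L')\le\operatorname{rank}T(M)$ for all the tests involved. Lemma 3(a), formula (3) and Theorem 1(a) complete the proof. ∎

## 4. An error bound for the distance to a bundle

The following theorem is the main result for pencils. Its constant is independent of the number of simple eigenvalues, the number of Jordan blocks at each eigenvalue, and the number of zero minimal indices.

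**Theorem 12** (Error bound for bundle closures). *Let $K$ be a pencil with parameters $a,b,k$, and let $\ell=a+b+7k+1$. There is a constant $C$, depending only on $a,b,k$, such that every pencil $L$ of the size of $K$ with $\|L\|\le1$ satisfies*

$$\frac{\operatorname{res}_K(L)}{k+2}\ \le\ \operatorname{dist}\big(L,\overline{\mathcal B}(K)\big)\ \le\ C\,\operatorname{res}_K(L)^{1/\ell}.$$

*Proof.* For the lower bound, let $M\in\mathcal B(K)$. If $k\ge1$, the $k+1$ points $\cot(\pi j/(k+1))$, $0\le j\le k$, are equally spaced on a great circle of the Riemann sphere. Since $s\le k$, one of them is at angular distance at least $\pi/(k+1)$ from all the multiple eigenvalues of $M$. For the corresponding $\theta$, the multiple eigenvalues $\mu_i$ of $M^\theta$ satisfy

$$|\mu_i|\le\cot\frac{\pi}{2k+2}\le k.$$

If $k=0$, take $\theta=0$. By (2) and (3), all the singular values in Definition 2 vanish for $M$ at this choice of $\theta$ and $\mu_i$. Hence (4) gives $\operatorname{res}_K(L)\le(k+2)\|L-M\|$.

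For the upper bound, choose $\theta$ and $\mu_1,\dots,\mu_s$ attaining the residual. Rotations preserve distances and bundles, so we may replace $L$ by $L^\theta$. Take any $\delta>0$ with $\delta^\ell\ge\operatorname{res}_K(L)$.

Join $i$ and $j$ when $|\mu_i-\mu_j|<\delta^2$, and consider a connected component $I$ of the resulting graph. Order the pairs $(i,l)$ with $i\in I$ and $l\le k_i$ so that the numbers $W_l(\lambda_i,K)$ are non-increasing and, for each $i$, the index $l$ increases. These numbers then form the list

$$(w_1,\dots,w_p)=\bigcup_{i\in I}W(\lambda_i,K).$$

The corresponding letters form a word. Its initial segment $\omega$ of length $j$ is admissible, and $e(\omega)=j\operatorname{rank}K-(w_1+\dots+w_j)$.

Replacing each letter $i$ by $\mu_i$ gives a list of nodes; let $\zeta_I$ be its first node. The lists obtained from all components satisfy the hypotheses of Theorem 10 with $R=k$, and the points $\zeta_I$ are distinct.

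Let $M$ be the pencil provided by that theorem, so that $\|L-M\|\le C\delta$. It satisfies the rank hypotheses of Lemma 3. By (3), with $h=\operatorname{rank}K-\operatorname{rank}M$,

$$w_1+\dots+w_j\le\sum_{l\le j}W_l(\zeta_I,M)+jh\qquad(j\le p).$$

Since $h\ge0$, this persists for $j>p$. Lemma 3(b), with $\psi(\lambda_i)=\zeta_I$ for $i\in I$, gives $M\in\overline{\mathcal B}(K)$. Finally, let $\delta^\ell$ decrease to $\operatorname{res}_K(L)$. ∎

**Remark 13.** No exponent larger than $1/\max\{a,b,k\}$ is valid for all $K$ with parameters at most $a,b,k$. Since $\ell\le10\max\{a,b,k\}$, the exponent in Theorem 12 is optimal up to a factor $10$ in this sense. In the following examples $t\to0$, and normalizing the pencils only changes the constants.

First, let $K$ be the $a\times(a+1)$ pencil with one right minimal index $a-1$ and one simple eigenvalue, and let $L_t$ be as in (1). The only nontrivial condition in Definition 2 concerns the smallest singular value of $\mathcal S_a$. The pencil $L_t$ maps $(0,t^{a-1},-t^{a-2}\lambda,\dots,\pm\lambda^{a-1})^\top$ to $(t^a,0,\dots,0)^\top$, so $\operatorname{res}_K(L_t)\le t^a$.

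On the other hand, write $L_t=\lambda B+A$. By homogeneity and compactness, $\sigma_a(\xi B+\eta A)\ge c\,(|\xi|+t|\eta|)$ for some $c>0$. Every pencil in $\mathcal B(K)$ loses rank at some point of $\overline{\mathbb C}$, so the distance is at least $ct$. Transposition gives the example for $b$.

Second, let $K$ be a single Jordan block of size $k\ge2$. Let $L=\lambda I-tT_0$, where $T_0$ is the direct sum of $[1]$ and a nilpotent Jordan block of size $k-1$. At $\theta=\mu_1=0$, the conditions for words shorter than $k$ hold exactly. The vectors $(v,tT_0v,\dots,(tT_0)^{k-1}v)$ show that $\operatorname{res}_K(L)\le t^k$.

If a pencil of $\mathcal B(K)$ is within $\gamma\le t$ of $L$, then some matrix $T_0+O(\gamma/t)$ has a single eigenvalue. Hence $\gamma/t$ is bounded away from zero.

### 4.1. Matrices under similarity: the optimal exponent

For matrices, the loss in the exponent can be removed. We change the norm so that a rough nilpotent approximation suffices, and then convert this approximation into a feedback that is small in the original norm.

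Let $S$ be a Hilbert space operator with spectral radius less than $1$. Following Rota [22], put

$$G=\sum_{i\ge0}S^iS^{*i}\ge I,\qquad\widehat E=G^{-1/2}EG^{1/2}.$$

We have $G=I+SGS^*$. If $E$ commutes with $S$, we also have $EGE^*\le\|E\|^2G$. Therefore

$$\widehat S\widehat S^*+G^{-1}=I,\qquad\|\widehat E\|\le\|E\|\quad\text{whenever }ES=SE.\tag{8}$$

Statements about ranks below refer to the finite-dimensional case.

**Lemma 14.** *Let $\tau_m=(8m^3)^{-2m}$. If $\|\widehat S^m\|\le\tau_m$, there is an operator $N$ with*

$$N^m=0,\qquad\|S-N\|\le5,\qquad\operatorname{rank}N^j\le\operatorname{rank}_{\tau_m}\widehat S^j\quad(1\le j<m).$$

*Proof.* Put $\delta=1/(8m^3)$ and

$$\Gamma_j=\sum_{i=j}^{m-1}\delta^{-2(2i-j)}\widehat S^i\widehat S^{*i}\qquad(0\le j\le m).$$

Then $\Gamma_0\ge I$ and $\Gamma_m=0$. Since $\|\widehat S\|\le1$ and $\|\widehat S^m\|\le\delta^{2m}$, for $j<m$ we have

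$$\Gamma_{j+1}\le\delta^2\Gamma_j,\qquad\widehat S\Gamma_j\widehat S^*\le\delta^2\Gamma_{j+1}+\delta^4I,\qquad\Gamma_j\le m\,\delta^{4-4m}\widehat S^j\widehat S^{*j}.$$

As $m\delta^4<1$, the last inequality gives $\operatorname{rank}\Pi(\Gamma_j)\le\operatorname{rank}_{\tau_m}\widehat S^j$. By the first two and Lemma 4(c), Lemma 5 applies to $\widehat S$ and $\Pi_j=\Pi(\Gamma_{m-j})$, with $2\delta$ in place of $\delta$. We obtain $y=\widehat S+\Delta$ such that

$$\|\Delta\|\le\frac1{2m},\qquad y^m=0,\qquad\operatorname{rank}y^j\le\operatorname{rank}_{\tau_m}\widehat S^j.$$

Now set

$$Y=\sum_{i=0}^{m-1}\widehat S^{*(i+1)}\Delta\,y^i,\qquad D=\Delta+Yy.$$

Then $\|Y\|\le(1+\frac1{2m})^m-1<2/3$ and $\|D\|\le3/2$. Since $y^m=0$, we have $Y=\widehat S^*D$. By (8), $\widehat SY+G^{-1}D=D$, and so

$$\widehat S(I+Y)+G^{-1}D=(I+Y)\,y.$$

Thus $\widehat S+G^{-1}F$ is similar to $y$, where $F=D(I+Y)^{-1}$ has norm at most $5$. The operator

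$$N=G^{1/2}\big(\widehat S+G^{-1}F\big)G^{-1/2}=S+G^{-1/2}FG^{-1/2}$$

has the required properties, because $G\ge I$. ∎

In the next theorem, $\mathcal O(K)$ denotes the similarity orbit of the matrix $K$.

**Theorem 15** (Optimal error bound under similarity). *For each $k\ge1$ there is a constant $C_k$ such that the following hold for every monic polynomial $p$ of degree $k$.*

*(a) For every bounded Hilbert space operator $T$ there is an operator $T'$ with*

$$p(T')=0,\qquad\|T-T'\|\le C_k\|p(T)\|^{1/k}.$$

*For $p(z)=z^k$, the constant can be taken to be $320k^6$.*

*(b) Let $K\in\mathbb C^{n\times n}$ have minimal polynomial $p$ and spectrum in the closed unit disc. Let $T\in\mathbb C^{n\times n}$ satisfy $\|T\|\le1$. Then*

$$\operatorname{dist}\big(T,\overline{\mathcal O}(K)\big)\le C_k\,\varepsilon^{1/k},\qquad\text{where}\quad\varepsilon=\max_{q\mid p,\ q\text{ monic}}\sigma_{\operatorname{rank}q(K)+1}\big(q(T)\big).$$

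*Proof.* If $p(z)=z^k$ and $T^k\neq0$, put $\rho=64k^6\|T^k\|^{1/k}$ and $S=T/\rho$. By (8), $\|\widehat S^k\|\le\|S^k\|=\tau_k$. Lemma 14 gives the explicit bound in (a).

We prove the remaining claims together. In (a) we may assume, by scaling, that $\|T\|\le1$ and that the roots of $p$ lie in the unit disc, and we put $\varepsilon=\|p(T)\|$. In both cases $\|p(T)\|\le\varepsilon$. The argument only uses $\varepsilon$ as an upper bound, so we may assume $\varepsilon>0$.

Fix $\eta\in(0,1/4)$, to be chosen in terms of $k$. The constants in $O(\cdot)$ now depend only on $k$, and not on $\eta$.

*Step 1: clusters of roots.* Let $\rho_i=(4/\eta)^i\varepsilon^{1/k}/\eta$ for $0\le i\le k^2$. The intervals $(\eta\rho_i,4\rho_i]$ are disjoint, so one of them contains no distance between roots of $p$. Let $\rho$ be the corresponding $\rho_i$. The roots split into clusters of diameter at most $\eta\rho$, at mutual distances greater than $4\rho$. Moreover, $\varepsilon\le(\eta\rho)^k$.

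It suffices to find a suitable $T'$ within $6\rho$ of $T$. If $\rho>1$, take a root of $p$ times the identity in (a), and the diagonal of the Jordan form of $K$ in (b). So assume $\rho\le1$.

Since $|p|\le\varepsilon$ on the spectrum of $T$, every spectral point is within $\eta\rho$ of a root. The Riesz subspaces of the clusters therefore give an orthogonal decomposition in which $T$ is block upper triangular, with one diagonal block for each cluster. If $T_c$ is such a block, then $q(T_c)$ is a diagonal block of $q(T)$ for every polynomial $q$.

*Step 2: one cluster.* Let $z_1,\dots,z_m$ be the roots in the cluster, with multiplicity. Write

$$p(z)=f(z)\prod_{i=1}^m(z-z_i),\qquad p_j(z)=f(z)\prod_{i=1}^j(z-z_i),\qquad E_j=p_j(T_c).$$

In (b), attach the number $W_l(\mu,K)$ to the $l$th occurrence of each root $\mu$. Order the roots so that the attached numbers $w_1,\dots,w_m$ are non-increasing. Then $\operatorname{rank}p_j(K)=t_j:=w_{j+1}+\dots+w_m$, and $\sigma_{t_j+1}(E_j)\le\varepsilon$ for $0\le j\le m$.

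The operator $S=(T_c-z_1)/\rho$ has spectral radius at most $2\eta$ and norm at most $2/\rho$. Since $\widehat S$ is a contraction,

$$Q_j:=\prod_{i\le j}\Big(\widehat S-\frac{z_i-z_1}\rho\Big)=\widehat S^j+O(\eta).$$

The roots of $f$ are at distance greater than $4\rho$ from $z_1$. Hence

$$Q_j=H_j\widehat E_j,\qquad H_j=\rho^{-j}f(z_1+\rho\widehat S)^{-1},\qquad\|H_j\|\le\rho^{m-k-j}.$$

For $j=m$, (8) gives $\|Q_m\|\le\rho^{-k}\varepsilon\le\eta$. Thus $\widehat S^m=O(\eta)$.

For (b), let $0\le j<m$, $d=m-j$ and $G_d=\sum_{i<d}S^iS^{*i}$. From $G=G_d+S^dGS^{*d}$ we get $I=G^{-1/2}G_dG^{-1/2}+\widehat S^d\widehat S^{*d}$. Multiplying on the left by $Q_j$ gives

$$Q_j=H_jG^{-1/2}E_j\,G_dG^{-1/2}+Q_j\widehat S^d\widehat S^{*d}.$$

The last term is $O(\eta)$, because $\widehat S^m=O(\eta)$. Since $G_d\le G$, we have $\|G_dG^{-1/2}\|\le\|G_d\|^{1/2}=O(\rho^{-d})$. Consequently

$$\sigma_{t_j+1}(\widehat S^j)=O(\rho^{-k}\varepsilon)+O(\eta)=O(\eta).$$

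Choose $\eta$ so that these bounds, and the bound for $\|\widehat S^m\|$, are at most $\tau_m$ for every $m\le k$. In (b), the case $j=0$ shows that $T_c$ has size at most $t_0$. Both the sizes and the numbers $t_0$ add up to $n$ over all clusters, so $T_c$ has size exactly $t_0$. Lemma 14 now gives $N$ with $N^m=0$ and $\|S-N\|\le5$, and in (b) also $\operatorname{rank}N^j\le t_j$.

*Step 3: restoring the eigenvalues.* There is an orthogonal decomposition into $m$ summands in which $N$ is strictly block upper triangular. In (a), it comes from the kernels of the powers of $N$.

In (b), the summands can be taken of dimensions $w_1,\dots,w_m$. Indeed, the matrices admitting such a decomposition form a closed set, by compactness of the unitary group. This set contains the nilpotent orbit with Weyr characteristic $(w_1,\dots,w_m)$, and $N$ lies in the closure of that orbit.

Replace each $T_c$ by $\rho N+\operatorname{diag}(z_1I,\dots,z_mI)$. The resulting operator $T'$ satisfies $\|T-T'\|\le6\rho$. It is block upper triangular, with scalar diagonal blocks running through the roots of $p$. Hence $p(T')=0$, which proves (a).

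In (b), restrict $T'$ to the invariant subspace formed by the blocks up to the $l$th occurrence of $\mu$. There, $\mu$ has algebraic multiplicity $W_1(\mu,K)+\dots+W_l(\mu,K)$ and Jordan blocks of size at most $l$. It follows that $W(\mu,K)\prec W(\mu,T')$ for every $\mu$, and so $T'\in\overline{\mathcal O}(K)$. ∎

**Remark 16.** The exponent in (a) is optimal, as $p(z)=z^k$ and $T=tI$ show. The exponent in (b) is optimal for every nilpotent $K$. It is also optimal in every bundle, as a bound that is uniform over the orbits of the bundle.

To see this, let $K_0$ be the nilpotent Jordan matrix obtained by coalescing all the eigenvalues. Its largest block has size $k$. Form $T_0$ by replacing one such block with the direct sum of $[1]$ and a nilpotent block of size $k-1$. If $q\mid p$ has degree $j<k$, then

$$\operatorname{rank}q(K)\ge\operatorname{rank}K_0^j=\operatorname{rank}T_0^j.$$

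Take $T=tT_0$ and let the eigenvalues of $K$ tend to $0$. Then $\varepsilon\to t^k$, while the distance is at least $|\operatorname{tr}T-\operatorname{tr}K|/n$, which tends to $t/n$.

### 4.2. Bundles of matrix polynomials of higher degree

For an $m\times n$ matrix polynomial $P=\sum_{i=0}^d\lambda^iA_i$ of grade $d$, put $\|P\|=\|[A_0\ \cdots\ A_d]\|$, and let $\mathcal C_P$ be its first Frobenius companion pencil. Then $\|\mathcal C_P-\mathcal C_Q\|=\|P-Q\|$. The bundle $\mathcal B(Q)$ consists of the polynomials $P$ with $\mathcal C_P\in\mathcal B(\mathcal C_Q)$; see [8, Section 4.2].

We use the following backward error result [24], [10, Section 5]. There are $c,c'>0$, depending only on $m,n,d$, such that, if $\|P\|\le1$ and $\|M-\mathcal C_P\|\le c$, then $M$ is strictly equivalent to some $\mathcal C_{P'}$ with $\|P-P'\|\le c'\|M-\mathcal C_P\|$.

**Theorem 17.** *Let $P,Q$ be $m\times n$ matrix polynomials of grade $d$, with $\|P\|\le1$. Let $k$ and $\ell$ be as in Theorem 12 for $K=\mathcal C_Q$. There is $C=C(m,n,d)$ such that*

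$$\frac{\operatorname{res}_K(\mathcal C_P)}{k+2}\le\operatorname{dist}\big(P,\overline{\mathcal B}(Q)\big)\le C\operatorname{res}_K(\mathcal C_P)^{1/\ell}.$$

*Proof.* Residuals and distances to bundles of pencils are homogeneous, and $\|\mathcal C_P\|\le3$. So Theorem 12 applies to $\mathcal C_P$ after a change of the constant in the upper bound. The lower bound follows at once.

If the residual is small, Theorem 12 gives pencils $M\in\mathcal B(K)$ to which the backward error result applies. The corresponding polynomials $P'$ belong to $\mathcal B(Q)$, and this gives the upper bound. Otherwise, use $0\in\overline{\mathcal B}(Q)$ and enlarge $C$. ∎

## 5. Conclusions and open questions

The rank conditions that describe orbit and bundle closures are stable, uniformly in the dimension. Numerical rank decisions can be realized together by one nearby pencil (Theorem 10). The singular values in these conditions bound the distance to any bundle from both sides (Theorem 12), and the bound carries over to matrix polynomials (Theorem 17). For matrices, the optimal uniform exponent is the reciprocal of the degree of the minimal polynomial (Theorem 15).

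The following questions are not settled here.

- The best value of $\ell$ in Theorem 12 lies between $\max\{a,b,k\}$ and $a+b+7k+1$. What is it?
- We have not estimated the constant in Theorem 12, and the proof produces a large one. Can it be taken polynomial in $a,b,k$? Can $320k^6$ in Theorem 15 be replaced by an absolute constant?
- Once $\theta$ and the nodes are given, the proof of Theorem 12 constructs the nearby pencil from Hermitian eigendecompositions and pseudoinverses. We have not analyzed this construction in floating point arithmetic or compared it with staircase software [9]. The minimization over the nodes also remains a nonconvex problem.
- Do similar bounds hold for the structured pencils of [19], with perturbations that preserve the structure?
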